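# A NON-SUPERATOMIC BOOLEAN ALGEBRA WITH QUOTIENT = FACTOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add, by c.c.c. forcing, a Boolean algebra $B$ with an atomless factor such that $B\cong B\times(B/I)$ for every ideal $I$. So Bonnet's problem, whether a Boolean algebra all of whose homomorphic images are isomorphic to factors must be superatomic, consistently has a negative answer. The example is compatible with the cardinal arithmetic from which Shelah derived that such algebras have locally small density.

Our result is the following.

**0.1 Theorem.** *Let $\kappa$ be a regular cardinal with $\kappa^{\aleph_1}=\kappa$. Some c.c.c. forcing of cardinality $\kappa$ adds a Boolean algebra $B$ of cardinality $\kappa$ such that:*

1. *$B\cong B\times(B/I)$ for every ideal $I$, so $B$ is $Q=F$;*
2. *$B$ has a nontrivial atomless factor, and no infinite homomorphic image of $B$ is superatomic;*
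3. *every homomorphic image of $B$ has countable density.*

Here:

**0.2 Definition.** A Boolean algebra $B$ is $Q=F$ if each of its quotients is isomorphic to $B\restriction b$ for some $b\in B$. Dually, a space is CO if each closed subset is homeomorphic to a clopen one.

Bonnet asked whether all $Q=F$ algebras are superatomic. The main theorem of Shelah [6] is a step towards a positive answer. Assuming

$$2^{|\alpha|}>\aleph_\alpha\quad\text{for all }\alpha\ge\omega,\tag{H}$$

it gives for each $Q=F$ algebra an $n<\omega$ such that the factors of density $\le\aleph_n$ are dense. The answer is positive for interval algebras [1], and more generally for continuous images of compact ordered spaces [2]. The $\diamondsuit$ example of Bonnet and Shelah [3] is superatomic. Bonnet and Rubin [2] ask whether a non-scattered compact CO space is consistent. Since c.c.c. forcing preserves (H), we get:

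**0.3 Conclusion.** *If ZFC is consistent, it does not prove that $Q=F$ algebras are superatomic, or even atomic. The same holds for ZFC + (H). So the bound $\aleph_n$ in Shelah's theorem cannot be lowered below $\aleph_0$.*

We do not decide whether that theorem holds with $n=0$, or without (H).

The first section classifies certain metrizable spaces and studies generic homeomorphisms between them. The second sets up the construction, the third adds an embedding onto a given closed set, and the fourth shows that all closed sets are taken care of.

Destroying convergent sequences by resolving points, while keeping the space hereditarily separable, is Fedorchuk's method [4]. Homeomorphisms are lifted along related inverse systems in [7]. The levels in 1.1 form the Rieger–Nishimura ladder, and 1.2 is an instance of Vaught's back-and-forth method (see [5]). The forcing in 2.1 is modeled on Hechler's forcing for almost disjoint families, and 3.7 uses the familiar three-coloring of a map without fixed points.

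**Notation**

Unless stated otherwise, spaces are Stone spaces, evaluated in the final extension. A point, closed set or Borel map belongs to an inner model if its ultrafilter, ideal or code does. $Z'$ is the derived set of $Z$.

Sets $H_k$ *converge* to a closed set $Y$ if they miss $Y$ and each neighborhood of $Y$ contains almost all of them.

Words act on the left. The *first* letter of a word is the one applied first.

## §1 Levels and generic homeomorphisms

**1.1 Definition.** Put $Z^{[0]}=Z$, $Z^{[1]}=Z'$ and

$$L_n=Z^{[n]}\setminus Z^{[n+1]},\qquad Z^{[n+2]}=Z^{[n+1]}\cap\overline{L_n},\qquad L_\omega=\bigcap_n Z^{[n]}.$$

The $L_n=L_n(Z)$ are the *levels* of $Z$. They are computed locally, and $\overline{L_n}=L_n\cup Z^{[n+2]}$ for $n<\omega$. Call $Z$ *tame* if it is metrizable and no $L_n$, $1\le n\le\omega$, has an isolated point. Call it *full* if also $L_\omega\ne\emptyset$.

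A *$0$-cell* is an isolated point. For $0<n<\omega$, an *$n$-cell* is a clopen set meeting $L_n$ and contained in $L_n\cup\bigcup_{m\le n-2}L_m$. An *$\omega$-cell* is a clopen set meeting $L_\omega$.

Each point of $L_n$ has a base of $n$-cells. By induction on the highest level it meets, every clopen set is a finite disjoint union of cells.

**1.2 Claim.** *Full spaces exist. Any two $n$-cells of tame spaces are homeomorphic.*

*Proof.* Build $n$-cells recursively. To a Cantor set add a null sequence of disjoint clopen $m$-cells, for $m\le n-2$ (for all finite $m$ if $n=\omega$). Let the cells of each type accumulate exactly on the Cantor set. The Cantor set is then $L_n$.

Let $O,O^*$ be $n$-cells, with $O$ partitioned into cells. One piece has type $n$. Choose disjoint small cells in $O^*$ of the types of the other pieces, leaving a point of $L_n$ uncovered. What remains is an $n$-cell. Now go back and forth with partitions of mesh tending to $0$. ∎

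**1.3 Generic homeomorphisms.** The homeomorphisms between two homeomorphic tame spaces $Z,\tilde Z$ form a Polish space. It has a base of *boxes*, each given by partitions into cells and a matching that preserves types. By 1.2, within a box we can send finitely many non-isolated points into prescribed nonempty open subsets of their levels in the matched cells.

"Generic" means Cohen generic. A non-isolated point is *generic* if it is generic in its level. If $a:Z\to\tilde Z$ is generic over a model $W$, then:

- $a^{\pm1}(q)$ is generic over $W$ for each non-isolated $q\in W$ in its domain;
- $a\restriction A$ is generic over $W[a\restriction(Z\setminus A)]$ for each clopen $A$.

In the next three claims the spaces belong to $W$.

**1.4 Claim.** *Let $a$ be generic over $W_1\supseteq W$. Consider a walk through non-isolated points*

$$q_0\in W_1,\qquad p_j=a^{\varepsilon_j}(q_j)\ (j\le k),\qquad q_{j+1}=f_j(p_j)\ (j<k).$$

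*Here $\varepsilon_j=\pm1$, and $f_j\in W$ is a partial Borel map, which has only countably many fixed points if $\varepsilon_{j+1}=-\varepsilon_j$. Let $l$ be the last index with $q_l\in W$, or $0$ if there is none. Then moves $l,\dots,k$ use distinct pairs of the graph of $a$, and $p_k$ is generic over $W_1$.*

*Proof.* Suppose pairs $l,\dots,j$ are distinct. Choose a clopen $A$ such that, of these, $a\restriction A$ contains only pair $j$. The model $W_2=W_1[a\restriction(Z\setminus A)]$ contains $q_l,p_l,\dots,q_j$, and $p_j$ is generic over it.

Let $j<k$. If $q_{j+1}\in W_2$, then $f_j$ takes this value on a nonmeager subset of a level. There are only countably many such values, and they lie in $W$, contrary to the choice of $l$. So pair $j+1$ can only repeat pair $j$, traversed backwards. That would make the generic point $p_j$ a fixed point of $f_j$. ∎

**1.5 Claim.** *Let $\rho\in W$ be a closed subset of $Z\times\tilde Z$, and let $a$ be generic over $W$. If $q$ is non-isolated and $(q,a(q))\in\rho$, then one of the two sections of $\rho$ through this pair contains another point.*

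*Proof.* Fix $n\ge1$. Take the pairs of $\rho$ in $L_n(Z)\times L_n(\tilde Z)$ whose two sections are singletons, and let $E$ be their closure in this product.

The sections of $E$ are nowhere dense in the levels. Indeed, suppose $\{q\}\times O\subseteq E$ with $O$ nonempty and relatively open. One of our pairs $(q',p')$ has $p'\in O$. Then $q'=q$, and its section contains $O$, a contradiction. The other direction is symmetric.

As $E$ is $\sigma$-compact, it suffices to show that densely many homeomorphisms avoid a given compact part of $E$. Cover its first projection by small disjoint $n$-cells. It remains to find, between any two $n$-cells $O,O^*$, a homeomorphism avoiding $E$.

By compactness, partition $O$ into $n$-cells $O_s$ and choose small disjoint $n$-cells $P_s^*\subseteq O^*$ such that $O_s\times P_s^*$ misses $E$. Choose $O_t^*$ and $P_t$ symmetrically. Using 1.2, map $O_s\setminus\bigcup_tP_t$ onto $P_s^*$, and $P_t$ onto $O_t^*\setminus\bigcup_sP_s^*$. ∎

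**1.6 Claim.** *Let $a,b$ be mutually generic homeomorphisms over $W$. Let $y\in W[a]$ be non-isolated in the domain of $b$, and let $f\in W$ be a partial Borel map. If $q=f(b(y))$ is non-isolated in the domain of $a$, then $a(q)$ is generic over $W[b]$.*

*Proof.* Suppose boxes $\mathcal A,\mathcal B$ force that $y$ has level $m$, that $q$ has level $n$, and that $a(q)\in K$, where $K\in W[b]$ is closed and nowhere dense in level $n$. We may assume that $y$ is forced into an $m$-cell which $\mathcal B$ matches with a cell $O^*$. Then $f$ is defined and continuous, with values in level $n$, on a comeager set $E\subseteq O^*\cap L_m$ from $W$.

Shrink $\mathcal B$ so that it forces $K\cap J=\emptyset$, where $J$ is open in level $n$ and meets each range cell of $\mathcal A$ that meets this level. In each range cell of the new $\mathcal B$ meeting $O^*\cap L_m$, choose a point $p_s\in E$. By 1.3 there are a box $\mathcal A_1\subseteq\mathcal A$ and neighborhoods $O_s$ of the $p_s$ with $a(f(E\cap O_s))\subseteq J$ for all $a\in\mathcal A_1$.

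Take a generic $a\in\mathcal A_1$; this determines $y$. Then take $b\in\mathcal B$, generic over $W[a]$, sending $y$ into some $O_s$. We get $a(q)\in J$, a contradiction. ∎

## §2 The forcing and the frame of the construction

**2.1 Definition.** Fix countable sets $S_\alpha\subseteq\alpha$, $\alpha<\kappa$, listing each countable subset of $\kappa$ cofinally often. Put $I_\alpha=S_\alpha\times S_\alpha$.

A condition in $\mathbb Q$ consists of a finite $u\subseteq\kappa$, an integer $n\ge1$, and finite sets $U^\alpha_k,T^\alpha_k\subseteq I_\alpha$ for $\alpha\in u$, $k<n$, with $U^\alpha_k$ nondecreasing in $k$. A stronger condition keeps these data. At each of its new times $k\ge n$ it must satisfy

$$T^\gamma_k\cap I_\alpha\subseteq U^\alpha_k\qquad(\alpha,\gamma\in u,\ \gamma\notin S_\alpha\cup\{\alpha\}).$$

Let $\mathbb P$ be the product of $\mathbb Q$ with the forcing adding Cohen reals $c_{\alpha,\nu}$, $\alpha,\nu<\kappa$. It has size $\kappa$, and is c.c.c. by the $\Delta$-system lemma.

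Let $G$ be generic. Let $V_\alpha$ be generated over $V$ by the $\mathbb Q$-generic and the $c_{\beta,\nu}$ with $\beta<\alpha$. Let $W_\alpha$ be generated by everything except $c_{\alpha,0}$.

**2.2 Claim.**

1. *If $\gamma\notin S_\alpha\cup\{\alpha\}$, then $T^\gamma_l\cap I_\alpha\subseteq U^\alpha_k$ for all large $l$ and all $k\ge l$.*
2. *Let $h:[I_\alpha]^{<\omega}\to[I_\alpha]^{<\omega}$ depend only on the Cohen reals and the $\mathbb Q$-coordinates in $S_\alpha$. Then $h(U^\alpha_k)\subseteq T^\alpha_k$ for infinitely many $k$.*

*Proof.* (1) is immediate. For (2), take a condition mentioning $\alpha$, and let $U$ be its last $U^\alpha_k$. Any extension of its restriction to $S_\alpha$ lifts to an extension of the condition: outside $S_\alpha$, make the new $T$'s empty and the new $U$'s minimal. This leaves $U$ unchanged.

So we can decide $h(U)$, and lengthen the condition at will, without changing $U$. Add one more time $k$ with $U^\alpha_k=U$ and $T^\alpha_k=h(U)$, making the other $T$'s empty and enlarging the other $U$'s. ∎

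**2.3 Steps.** Fix a full space $X_0\in V$, and let $D$ be its set of isolated points. These points are never split. In every space below, the *core* is the complement of $D$.

A *step* over $Z$ is given by a $G_\delta$ point $y$ of the core, a closed set $R\subseteq3^J$ with $J$ countable and $|R|\ge2$, and a continuous $f:Z\setminus\{y\}\to R$. It replaces $Z$ by

$$\operatorname{graph}(f)\cup(\{y\}\times R)\subseteq Z\times R .$$

We perform steps in the lexicographic order of their indices $i=(\alpha,\nu)$, where $\alpha<\kappa$ and $1\le\nu<\kappa$, taking inverse limits at limits. The steps with first index $\alpha$ form *stage* $\alpha$. It will have at most $|\alpha|+\aleph_0$ steps.

Let $X_\alpha$ be the space before stage $\alpha$; its clopen algebra is constructed in $V_\alpha$. Put $X=X_\kappa$, and let $B_i$ be the clopen algebra just before step $i$. We identify subsets of earlier spaces with their preimages.

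The preimage $Y_i$ of $y$ is the *center* of step $i$, and the preimages of the points $(y,r)$ are its *sides*. Each of its coordinates will have its own *label* $(v,t)$, where $v$ is in the free group on $\kappa$ and $t\in\kappa\times\kappa$. Words act on labels by $u(v,t)=(uv,t)$.

The centers containing a point form a decreasing chain. The point is determined by its image in $X_0$ and the sides containing it. Once the chain has length $\omega_1$, the point is not $G_\delta$, since any countably many neighborhoods contain a center of the chain. It is then never split again. So every point has character at most $\aleph_1$.

Call a point *terminal* if it is in $D$ or is not $G_\delta$. At the first $\alpha$ for which a point is terminal in $X_\alpha$ and belongs to $V_\alpha$, give it a *number* $(\alpha,\nu)$ of its own. This is possible as $\kappa^{\aleph_1}=\kappa$. We identify such points with their numbers.

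**2.4 Definition.** A countable $M\prec H(\theta)$ from $V$, with $\theta$ large, is *admissible* if it contains $\mathbb P$, $X_0$ and, for each $\zeta\in M\cap\kappa$, the name for the construction below $\zeta$.

Let $B^M$ be the algebra generated by the clopen sets of $X_0$ and the steps in $M$. Let $\pi_M:X\to X^M$ be the dual projection. By elementarity and the chain condition, $X^M$ is coded in $V[G\cap M]$.

**2.5 Claim.**

1. *If $i\notin M$, then $\pi_M(Y_i)$ is a point. So $X$ arises from $X^M$ by performing the steps outside $M$ in order. Each clopen set splits only countably many fibers of $\pi_M$.*
2. *The algebra $\langle B^M\cup B_i\rangle$ can be computed from $G\cap M$ and the construction before step $i$.*

*Proof.* For $j\in M$, both $Y_j$ and the function of step $j$ off $Y_j$ are described by countably many clopen sets coming from $X_0$ and earlier steps in $M$. If $j$ were the first step in $M$ to split $Y_i$, we would have $j>i$ and $Y_i\subseteq Y_j$. This is impossible, as $Y_i$ has already been split.

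The last assertion of (1) follows by induction, since off the center a new clopen set and its complement are countable unions of earlier ones.

For (2), let $A$ be generated by $X_0$ and the steps in $M$ before $i$. An ultrafilter of $A$ split by $B^M$ is the center of a step $j\ge i$, so $B_i$ does not split it. Hence $\langle B^M\cup B_i\rangle$ is the free amalgam over $A$. ∎

The *code* of a point of the core consists of its image in $X_0$ and its coordinate values, with their labels, for all steps whose centers contain it. By the first sentence of the proof, the part with labels in $M$ determines the image in $X^M$. This gives a Borel coding of the core of $X^M$ in $V[G\cap M]$.

**2.6 Letters.** Some stages $g$ will be *letters*. A letter comes with:

- an admissible $M_g$ such that $M_g\cap\kappa=S_g$;
- a homeomorphism $a_g$ of $X^{M_g}$ onto a full closed subset $K_g$;
- self-embeddings of all $X_\zeta$, $g<\zeta\le\kappa$, which commute with the projections and are also denoted $g$.

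An *edge* joins $x$ to $g(x)$. It is *loose* if $x\in D$, and *proper* otherwise. Paths, cycles, components and the action of words refer to proper edges unless we say otherwise. We maintain:

**(A)** $g$ maps the core onto $\pi_{M_g}^{-1}(K_g')$ and induces $a_g$ on the core of $X^{M_g}$. The points of $g(D)$ are numbered in $I_g$.

**(B)** The proper edges form a forest.

**(C)** The code of $g^{\pm1}(x)$ arises from that of $x$ by applying $a_g^{\pm1}$ to the part with labels in $M_g$, and replacing every other label $\lambda$ by $g^{\pm1}\lambda$, which is again outside $M_g$.

For a word $u$ and admissible $M,N$, define the partial Borel map $u^{M,N}:X^M\to X^N$ as follows. Take the code of a point, apply rule (C) along $u$, restrict to $N$, and decode, whenever all this makes sense. The map is computed from $G\cap M$, $G\cap N$, and $G\cap M_g$ and $a_g$ for the letters $g$ of $u$. It has two properties.

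$(*)_1$ *Outside countably many fibers of $\pi_M$, we have $\pi_N\circ u=u^{M,N}\circ\pi_M$.*

Indeed, close the labels in $M$, $N$ and these $M_g$ under the letters of $u$ and their inverses. Only this countable set of labels matters. Discard the fibers containing the centers of those which are outside $M$.

$(*)_2$ *If $u\ne1$ is reduced, then $u^{M,M}$ has only countably many fixed points.*

By (B) and compactness, one finite clopen partition separates every $x$ from $u(x)$. Now apply 2.5(1) and $(*)_1$.

**2.7 Propagating a step.** Let some letters act on $Z$, each mapping the core onto a $G_\delta$ subset of the core. Let $(y,R,f)$ be a step such that the component of $y$ is a tree. All its points are $G_\delta$. Starting with $f_y=f$, define $f_z:Z\setminus\{z\}\to R$ from the function at the parent $z'$ of $z$:

- if $z=g^{-1}(z')$, a *backward* step, put $f_z=f_{z'}\circ g$;
- if $z=g(z')$, a *forward* step, let $f_z$ extend $f_{z'}\circ g^{-1}$ continuously.

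Extensions exist because $Z\setminus\{z\}$ is $\sigma$-compact and zero-dimensional, and $R$ is a retract of $3^J$. The step at $v(y)$ gets the labels $v\lambda$, for $\lambda$ a label of the given step.

Perform all these steps, parents first. Lift $g$ by $g(z,r)=(g(z),r)$, and choose a lift of each $g(d)$, $d\in D$. The new coordinates composed with $g$ are continuous. So $g$ is still an embedding, and it maps fibers in the core onto fibers.

At a forward step $i$ we choose the extension generically. Fix a countable algebra $A_i$ of clopen subsets of $Z$ such that:

- $A_i$ contains neighborhood bases for $z$ and for the $g$-image of the core;
- the prescribed function factors through the Stone space of $A_i$;
- $A_i\supseteq A_j$ for each earlier forward step $j$ along $g$ with $Y_j\supseteq Y_i$ for which $A_j$ is defined.

Use $c_i$ to pick a generic member of the Polish space of extensions factoring through $A_i$, with the compact-open topology. Then:

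$(*)_3$ *Let closed sets $H_k$ in the Stone space of $A_i$ converge to $z$, and let $c_i$ be generic over a model containing this sequence and the prescribed data. Let $O\subseteq R$ be nonempty and clopen. If all prescribed values on the $H_k$ lie in $O$, then $f_z(H_k)\subseteq O$ for infinitely many $k$.*

This is a density argument: for a large $k$, compose a given extension with a retraction of $R$ onto $O$ on a small clopen neighborhood of $H_k$.

**2.8 The stages.** Clopen sets are coded by finite terms over the ground model. List the nice names for sets of at most $\aleph_1$ terms so that, for each countable $S\subseteq\kappa$, every name appears at cofinally many $\alpha$ with $S_\alpha=S$. If the name at $\alpha$ gives a family in $V_\alpha$ of clopen subsets of $X_\alpha$, its intersection is the *task* at $\alpha$.

If the task is a $G_\delta$ point of the core, the stage is of the *first kind*. Split this point with $R=\{0,1\}$ and label $(1,(\alpha,1))$, choosing the function generically as in 2.7 with no prescribed values. Propagate along all earlier letters. All the algebras $A_i$ can be chosen in advance in $V_\alpha$, and we do so. This preserves (A)–(C).

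Stages of the *second kind* are described next. At all other stages nothing is done.

## §3 Adding an embedding

**3.1 Definition.** Given a projection $\pi$ and a closed set $C$ in its range, a clopen set is *good for $C$* if it misses $\pi^{-1}(C')$ or contains the whole fiber over some point of $C$.

Let $M$ be admissible with $M\cap\kappa\subseteq e$. A closed $F\subseteq X_e$ is *suitable* for $M$ if:

1. $K=\pi_M(F)$ is full and belongs to $V[G\cap M]$;
2. $F=\pi_M^{-1}(K')\cup D^*$, where $D^*\in M[G]$ consists of one numbered point over each isolated point of $K$;
3. every clopen subset of $X_e$ is good for the closure of each level of $K$.

Stage $e$ is of the second kind, and $e$ is a letter, if its task $F$ and $X_e$ are both suitable for some admissible $M$ with $M\cap\kappa=S_e$. Fix these for this section, and put $M_e=M$, $K_e=K$, $\pi=\pi_M$. We shall arrange that $e(X)=F$.

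By 1.2, $X^M\cong K$. In $V[G\cap M]$, identify a dense $G_\delta$ set of these homeomorphisms with the Baire space. Let $a=a_e$ correspond to $c_{e,0}$.

Let $N_0$ be the set of points of $X^M$ with nontrivial fiber in $X_e$. By 2.5, $N_0\subseteq V_e$.

A *pseudo-path* is a sequence of core points of $X_e$ following a reduced word. The old letters act as usual, while a move $e^{\pm1}$ from $x$ to $x'$ only requires $\pi(x')=a^{\pm1}(\pi(x))$.

**3.2 Claim.** *Suppose the first $e$-move of a pseudo-path starts over a point of $V_e$. Then every $e$-move ends over a point generic over $V_e$, and the endpoint of the pseudo-path is not in $V_e$.*

*Proof.* Generic points have trivial fibers. So, inductively, the projections form a walk as in 1.4 with maps $u^{M,M}$, and $(*)_2$ applies. Old letters and their inverses preserve membership in $V_e$. ∎

Applying this to the largest letter of a path gives:

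$(*)_4$ *A reduced proper path between points numbered at stages $\le\zeta$ uses only letters $<\zeta$.*

**3.3 The loose edges.** Enumerate the letters in $S_e$. The *$n$-ball* of a point numbered in $I_e$ is the finite set reached from it by at most $n$ edges, proper or loose, whose letters are among the first $n$. These points are numbered in $I_e$, and the whole structure is in $V[G\cap M]$.

Define a bijection $e:D\to D^*$ by going back and forth. At move $n$, the *tail* of the new edge is the first unused point of $D$ or $D^*$, alternately. Through $a$ or $\pi$ it corresponds to an isolated point $s$ of $K$. The *head* is chosen on the other side, among the infinitely many points corresponding to isolated points within distance $2\operatorname{dist}(s,K^{[2]})$ of $s$.

For each finite $U$, take the first candidate whose $n$-ball avoids $U$, the tail, and the ends of the earlier edges. By 2.2(2), there is a *time* $k$, larger than the previous times, such that the candidate for $U^e_k$ satisfies:

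$(*)_5$ *The $n$-ball of the head avoids $U^e_k$, the tail and the ends of the earlier loose $e$-edges. The $n$-balls of both ends are contained in $T^e_k$.*

Use this head. The distances above tend to $0$. So the map equal to $a$ on the core and to $\pi\circ e$ on $D$ is a homeomorphism of $X^M$ onto $K$. This is the action of $e$ on $X^M$.

**3.4 Claim.** *Consider the graph on $X_e$ consisting of all old edges, proper or loose, and the loose $e$-edges. Each nontrivial reduced word is followed by only finitely many closed paths in it.*

*Proof.* Take a shortest counterexample. A path is determined by any one of its vertices and the position of that vertex. So almost all these paths are simple cycles. By (B) they contain loose edges. Take one whose loose edges all have very large move numbers and times.

Choose on it a loose edge with the greatest time $k$, and let $\beta$ be its letter. Follow the cycle from its head, away from this edge, until first reaching an end $x'$ of a loose edge whose letter $\gamma$ is outside $S_\beta$. Let $l\le k$ be the time of that edge, and let $x''$ be the start of the last proper stretch traversed.

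A proper path between points numbered in $I_\beta$ is definable in $M_\beta[G]$, by (B) and $(*)_4$. So all letters up to $x''$ are in $S_\beta$.

Root each proper component at its point of least number. For the same reason, the path from $x''$ to the root is in $M_\beta[G]$, and that from $x'$ is in $M_\gamma[G]$. They meet at a point $x$ of the last stretch. Thus $x$ lies in the ball of the head and in the ball of $x'$.

If $\gamma\ne\beta$, then $x\in T^\gamma_l\cap I_\beta\subseteq U^\beta_k$. If $\gamma=\beta$, then $x'$ itself lies in the ball of the head, and it is the tail or an end of an earlier edge. Both contradict $(*)_5$. ∎

**3.5 Lifting all the letters.** Put $Z_0=X^M$ and $Z_1=X_e$. Let $\Delta_n$ be $\{e\}$ for even $n$, and the set of old letters for odd $n$. An *$e$-word* is a reduced word with first letter $e^{\pm1}$. It splits into maximal *blocks* over $\Delta_0,\Delta_1,\dots$.

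Suppose inductively that $\Delta_n$ acts on $Z_n$, and that $Z_{n+1}$ arises from $Z_n$ by steps. Suppose also that the set $N_n$ of points split consists of the $v(y)$, where $y\in N_0$ and $v$ is an $e$-word with $n$ blocks defined at $y$ (for $n=0$, read $v=1$).

No nontrivial reduced $\Delta_n$-word $u$ leads from a point $v(y)$ of $N_n$ to a point $v'(y')$ of $N_n$. Otherwise $v'^{-1}uv$ gives a pseudo-path whose first $e$-move starts over $y$ and whose last $e$-move ends over $y'$, contrary to 3.2.

So we can go through the steps from $Z_n$ to $Z_{n+1}$ in order, and propagate each along $\Delta_n$ before passing to the next. The propagated steps lie over points outside $N_n$, so they do not disturb the given ones. In round $0$, lift $e\restriction D$ by the projections of the points of $D^*$. In later rounds the images of $D$ are terminal, and there is no choice.

Call the result $Z_{n+2}$. It arises from $Z_{n+1}$ by the propagated steps, which we append to stage $e$. The set $\Delta_n$ acts on it, and $N_{n+1}$ has the required form. The earlier algebras $A_j$ demanded in 2.7 are available, since they come from earlier stages or from rounds $\le n$ of the same parity.

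All letters $\le e$ act on the inverse limit $Z_\omega$, and (A) holds. So does (C), since every step outside $M$ has been propagated along every letter. Let $Y$ be the fiber over some $y\in N_0$. An $e$-word with $n$ blocks that is defined at a point of $Y$ maps $Y$ onto the fiber over a point of $N_n$.

Condition (B) may fail in $Z_\omega$, and we have to restore it.

**3.6 Claim.** *In $Z_\omega$:*

1. *A nontrivial reduced word has only countably many fixed points, all $G_\delta$. It is followed by only finitely many closed paths containing a loose edge.*
2. *Each component contains at most one cycle.*
3. *Let $z$ lie on a cycle with word $w$. There is a sequence $x_k\to z$ of points not periodic under $w$ with the following property. For each $n$ and each word $u$ defined at $z$, almost all $u(x_k)$ are defined and have the same image in $Z_n$ as $u(z)$.*

We call a sequence as in (3) a *test sequence*.

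*Proof.* The assertion on loose edges follows from $(*)_4$ and 3.4.

Every reduced closed proper path has an $e$-edge with an end over $N_0$. Otherwise its projection to $X_e$ contains a simple cycle whose $e$-edges have trivial fibers at both ends. By (B) for the old letters, there is at least one such edge. Choose a clopen $A$ such that $a\restriction A$ is used for this edge only. The pseudo-paths which follow the remaining word, and use $a$ only off $A$, define a closed relation in $V_e[a\restriction(X^M\setminus A)]$. Both its sections at the chosen edge are singletons, contradicting 1.5.

Thus a cyclically reduced closed path can be rotated and oriented so that it starts at a point $z$ in the fiber $Y$ over some $y\in N_0$, and follows an $e$-word $w$. By 3.2, $w$ ends with a nonempty block $u$ of old letters, and $y=u^{M,M}(p)$ for a generic $p$. This leaves only countably many $y$ for a given $w$.

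The sets $w^k(Y)$ contain $z$, and are fibers over $G_\delta$ points of $Z_n$ with $n\to\infty$. So they decrease to $\{z\}$, which proves (1). For (3), take $x\in Y\setminus w(Y)$ and $x_k=w^k(x)$. For large $k$, the word $uw^k$ reduces to an $e$-word with many blocks, as required. Transport this sequence to the other points of the cycle.

For (2), every point of the component has the form $v(x)$, with $x$ over $N_0$ and $v$ an $e$-word. The last letter of $v$ is determined by the point, for otherwise we contradict 3.2 as in 3.5. Call the corresponding edge *incoming*. Each vertex has one incoming edge, and each edge is incoming at one of its ends. So no finite subgraph has more edges than vertices. ∎

**3.7 Removing the cycles.** In rounds $m=1,2,\dots$ we remove the cycles of length $m$ one at a time, preserving 3.6. Put

$$R=\{r\in3^{\mathbb Z}:r(k)\ne r(k+1)\text{ for all }k\}.$$

The shift on $R$ has no fixed point, and has finitely many points of each period.

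Suppose a cycle of length $m$ remains, with word $w$. By 3.6(1) we can choose such a cycle $z_0,\dots,z_{m-1}$ with $z_0$ isolated among the fixed points of $w$, even allowing loose edges. Choose clopen neighborhoods $O_j$ of $z_j$, with $O_0$ witnessing this, and extend the indices periodically.

Take copies $\Omega_j$ of $O_j\setminus\{z_j\}$, $j\in\mathbb Z$. Glue consecutive copies along all edges, proper or loose, given by the corresponding letter of $w$. Translation of the index by $m$ defines a map $\tau$ without fixed points.

Thin out a test sequence so that the finite orbits $\{w^l(x_k):|l|\le k\}$ are pairwise disjoint and converge to $z_0$, with the connecting paths inside the $O_j$. Color these orbits with three colors, giving consecutive points different colors. Let every central pattern of $R$ occur at infinitely many $x_k$. We extend this to a coloring $\chi$, continuous on each $\Omega_j$, with $\chi(\tau x)\ne\chi(x)$.

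It is enough to extend such a coloring from a closed subset $E$ of $\Omega_{-n}\cup\dots\cup\Omega_n$ to this union. The union is locally compact, $\sigma$-compact and zero-dimensional. First extend continuously in any way. The closed set where $\chi(x)=\chi(\tau x)$ splits into closed sets $E_1,E_2$ such that $E_1$ and $\tau E_2$ miss $E$. So the extension is correct on a clopen neighborhood of $E$, and we keep it there.

Partition the rest into a sequence of compact open sets, each disjoint from its $\tau$-image, and color them in turn. On each, the forbidden colors are given by two continuous functions on closed subsets. Extend both, and choose the least remaining color.

Put $f_j(x)=(\chi(\tau^kx))_{k\in\mathbb Z}$ on $\Omega_j$, and make $f_j$ constant outside $O_j$. Perform the steps $(z_j,R,f_j)$, $0\le j<m$. If $z_j=v_j(z_0)$ along the cycle, coordinate $k$ gets the label $(v_jw^k,t)$, where $t$ is the index of the first of these steps. Propagate to the rest of the component, using arbitrary continuous extensions. All these are *coloring steps*; all other steps are *ordinary*.

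Near the $z_j$, these functions agree along the edges of the cycle, up to one shift at the closing edge. So the letters lift, with (A) and (C), and $w$ acts on the new fiber as the inverse shift. Also:

$(*)_6$ *The test sequence, transported to the center of any of these steps, accumulates at each of its sides.*

New cycles come from periodic points of $R$. They have length at least $2m$ and cyclic stabilizers, and nonperiodic points of $R$ give test sequences for them. Test sequences of unsplit points lift. Over any point of $Z_\omega$, each round makes only finitely many steps, so 3.6 also persists at limits within a round.

After all rounds there are no cycles, and we have $X_{e+1}$. The points used belong to countable compact sets, so the stage can be carried out in $V_{e+1}$.

## §4 The closed subsets of $X$

Fix an admissible $M$ and a closed $C\subseteq X^M$ in $V[G\cap M]$, and write $\pi=\pi_M$. In 4.1 and 4.2 we also allow $M=\emptyset$, with $X^M=X_0$.

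**4.1 Definition.** A step $i\notin M$ is *good for $C$* if $\pi(Y_i)\notin C'$, or every neighborhood of each side of $Y_i$ contains the fiber over a point of $C$.

By induction, if all steps outside $M$ before $i$ are good, then so is every member of $\langle B^M\cup B_i\rangle$. Step $i$ changes nothing off $Y_i$. Hence:

$(*)_7$ *If the earlier steps are good, and each side of $Y_i$ meets the closure of $\pi^{-1}(C')\setminus Y_i$, then $i$ is good.*

**4.2 Claim.** *Let $i$ belong to a stage $\alpha\notin M$ of the first kind. If the earlier steps outside $M$ are good for $C$, then so is $i$.*

*Proof.* Suppose $\pi(Y_i)\in C'$. The center is a $G_\delta$ point of $X_\alpha$. Each of its neighborhoods contains a member of $B^M$ which meets $C$ and misses $Y_i$. By 2.5(2), we can choose in $W=V_\alpha[G\cap M]$ a sequence of such sets converging to $Y_i$, together with their projections to $X_\alpha$.

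So it suffices to prove the following for each point $z$ split at this stage. If $(H_k)\in W$ is a sequence of closed subsets of $X_\alpha$ converging to $z$, and $r<2$, then $f_z$ is identically $r$ on infinitely many $H_k$.

Use induction on the distance from the root. At the root this is $(*)_3$. At a backward step along $g$, use the sets $g(H_k)$. At a forward step $j$, saturate $H_k$ with respect to $A_j\in V_\alpha$ and take preimages under $g$. The induction hypothesis gives infinitely many $k$ for which all prescribed values are $r$. Apply $(*)_3$ to this subsequence. ∎

Every ordinary step $i$ of a stage $\alpha$ has center $Y_i=v(Y_t)$, where $v$ is the word along which it was propagated. In the first kind, $t=(\alpha,1)$. In the second kind, $t$ belongs to an earlier stage and $v$ is an $\alpha$-word. Each initial segment of $v$ also gives a step.

**4.3 Claim.** *Suppose that $\alpha$ is a letter outside $M$, or that $\alpha\in M$ and the last letter of $v$ is outside $M$. Then $v=u\eta^{\pm1}v'$ for some $\eta\notin M$, with the following property. If $j$ is the step given by $\eta^{\pm1}v'$ and $p=\pi_{M_\eta}(Y_j)$, then*

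$$u^{M_\eta,M}\in W_\eta,\qquad \pi(Y_i)=u^{M_\eta,M}(p),$$

*and $p$ is generic over $W_\eta$ in the range of $a_\eta^{\pm1}$. Under the first hypothesis, $\eta=\alpha$.*

*Proof.* We follow the codes of the centers along $v$, recording only strictly larger centers. They obey (C). By 2.5(1), they determine the projections to each $X^{M_g}$ for $g$ in $v$, and finally to $X^M$.

Suppose a letter $\eta$ of $v$ occurs in no label of the starting code and belongs to no $M_g$ with $g$ in $v$. After an $\eta$-move, each label outside $M_\eta$ contains $\eta$. As $v$ is reduced, this occurrence and the letters added after it are never canceled. Such a label never again lies in any $M_g$, and so has no influence on the others.

We may therefore *discard* these labels. The successive $\eta$-moves then form a walk as in 1.4, whose maps are those of the intervening words. If $\eta\notin M$, discarding does not affect $\pi(Y_i)$ either.

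**Case 1: $\alpha$ is a letter outside $M$.** Take the last occurrence of $\eta=\alpha$. The walk starts in $V_\alpha$, so 1.4 applies over $W_\eta$.

**Case 2: $\alpha\in M$ is of the first kind.** Let $\eta$ be the largest letter of $v$ outside $M$. Any other letter $g$ of $v$ is in $M$ or below $\eta$, so $\eta\notin M_g$ and $a_g\in W_\eta$. The starting code is in $V[G\cap M]$ and has its labels in $M$. Again apply 1.4 to the last occurrence of $\eta$.

**Case 3: $\alpha=e\in M$ is a letter.** Consider the last $e$-move starting over a point $y\in W_e$; the first $e$-move is one such. By 1.4, its pair of the graph of $a_e$ is not used later. Choose a clopen $A$ separating it from the later pairs. Let $b=(a_e\restriction A)^{\pm1}$ be the map making this move.

The labels discarded at this move end up containing the last letter of $v$, which is outside $M$. So we may restart with the code of $b(y)$, whose labels are in $M_e\subseteq M$. Let $\eta$ be the largest letter outside $M$ in the rest of $v$.

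Let $W$ be generated by all generic coordinates except $c_{e,0}$ and $c_{\eta,0}$, together with $a_e$ off $A$. Then $a_\eta$ and $b$ are mutually generic over $W$, and $y\in W[a_\eta]$. So $b(y)$ is generic over $W[a_\eta]$, and by the product lemma $a_\eta$ is generic over $W[b(y)]$.

The remaining $\eta$-moves form a walk starting in $W[b(y)]$, with maps in $W$. If one of them starts at a point of $W$, apply 1.4 from there over $W_\eta\supseteq W$.

Otherwise 1.4 shows that they use distinct pairs. Choose a clopen set separating the last pair from the others, and add to $W$ the restriction of $a_\eta$ to its complement. The starting point of the last move is now $f(b(y))$, for a Borel map $f$ in this enlarged model. By 1.6, its endpoint is generic over the enlarged model extended by $b$. That model contains $W_\eta$. ∎

**4.4 Claim.** *In 4.3, assume that the steps outside $M$ before $i$ are good for $C$. Assume also that the parent of $j$ is good for the closures of the levels $n\ge1$ of $X^{M_\eta}$ and of $K_\eta$. Then $i$ is good for $C$.*

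*Proof.* Suppose $\pi(Y_i)\in C'$, and let $L$ be the level of $p$. By genericity, $u^{M_\eta,M}(p')\in C'$ for comeagerly many $p'\in L$ near $p$. By $(*)_1$ we may also require that $p'\ne p$ and that $u$ maps the whole fiber over $p'$ into $\pi^{-1}(C')$.

Transport the assumption on the parent by $\eta^{\pm1}$. Every neighborhood of a side of $Y_j$ then contains the preimage of a nonempty open subset of $L$, and hence the fiber over such a $p'$. Apply $u$ and $(*)_7$. ∎

**4.5 Claim.** *Every clopen subset of $X$ is good for the closure of each level of $X_0$. Consequently:*

1. *the levels of $X$ and of each $X^M$ are the preimages of those of $X_0$;*
2. *$X_\alpha$ is suitable for every admissible $M$ with $M\cap\kappa\subseteq\alpha$;*
3. *the assumption on the parent in 4.4 always holds.*

*Proof.* Suppose the first assertion holds for $X_\alpha$. Then a clopen set meeting the preimage of $\overline{L_n(X_0)}$ contains the preimage of a nonempty open subset of $L_n(X_0)$. So the preimages of the levels have the right closures, and for $n\ge1$ they have no isolated points. The same holds in every intermediate quotient. This gives (1) and (2) for $X_\alpha$. It also gives (3), on transporting levels by $\eta$.

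We prove the first assertion by induction on $\alpha$. Limits are clear. For a stage of the first kind, use 4.2 with $M=\emptyset$.

For a letter $e$, take $M=M_e$, and show by induction that its steps are good for the closures of all levels of $X^M$ and $K_e$. The steps of earlier stages outside $M$ are good by suitability. For ordinary steps use 4.4 with $\eta=e$. For coloring steps use $(*)_6$ and $(*)_7$, as the test sequence is eventually in the same fiber over $X^M$ as the center. Finally compose with $X^M\to X_0$. ∎

**4.6 Main Lemma.** *Let $M$ be admissible and contain the name for the whole construction. If $F\in M[G]$ is closed in $X$, then every clopen set is good for $C=\pi(F)$.*

*Proof.* Note that $C\in V[G\cap M]$. By elementarity, the letters in $M$ act on $X^M$ by embeddings. Also:

$(*)_8$ *A closed set in $M[G]$ has exactly one point over each isolated point of its projection, and this point is in $M[G]$.*

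We show that each step $i\notin M$ is good, by induction on $i$, simultaneously for all $F$. Assume that $z=\pi(Y_i)\in C'$.

**Case 1: $i$ is a coloring step.** By the proof of 3.6, the image of its center in $Z_\omega$ lies in centers $uw^k(Y)$ of ordinary steps, with labels $uw^k\lambda$, for all large $k$.

If all these steps were in $M$, then the stage and $uwu^{-1}$ would be in $M$. So would the countably many coloring steps over the fixed points of this word, including $i$. Hence one of these centers belongs to a step outside $M$, and lies over $z$. It contains almost all of the transported test sequence. Apply $(*)_6$ and $(*)_7$.

**Case 2: $i$ is ordinary, and its stage or the last letter of its word is outside $M$.** Use 4.2, or 4.4 and 4.5.

In the remaining cases $i$ comes from a parent $j$ along a letter $g\in M$. Then $j\notin M$.

**Case 3: $i$ is backward.** Step $j$ is good for $\pi(g(F))=g(C)$. Pull back by $g$.

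**Case 4: $i$ is forward.** Put $E=F\cap g(X)$. By (A), the fiber over $z$ lies in the $g$-image of the core, so $z\in\pi(E)$.

Suppose first that $z$ is not isolated in $\pi(E)$. By the induction hypothesis, $g^{-1}(E)$ meets every side of $Y_j$. By $(*)_8$, $\pi(Y_j)$ is then not isolated in the projection of $g^{-1}(E)\setminus D$. Apply the induction hypothesis to this last set. As $g$ maps fibers in the core onto fibers, $i$ is good for $C$.

Now suppose that $z$ is isolated in $\pi(E)$. Then $F$ has just one point $x$ over $z$, and $x\in M[G]$. No earlier step outside $M$ has its center over $z$, since $F$ would meet all its sides. So $Y_i$ is the whole fiber. We get a contradiction by showing that $F$ meets every side of $Y_i$.

Let $A^*$ be the union of the increasing chain of algebras $A_{i'}$, over the ordinary forward steps $i'$ along $g$ whose centers contain $x$. Then

$$A^*\in M[G],\qquad A^*\cap M[G]\subseteq A_i\subseteq A^*.$$

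Let $D_1\in M[G]$ be the set of $d\in D$ such that $A^*$ does not separate $g(d)$ from some point of $F$.

Suppose $z\in\pi(\overline{g(D_1)})$. The induction hypothesis for $\overline{D_1}$ at $j$ shows that $g(D_1)$ accumulates at every side of $Y_i$. Both $Y_i$ and the function of step $i$ off $Y_i$ are determined by $A_i$. So $F$ also accumulates at every side.

Otherwise, choose a neighborhood $b\in A_i$ of $Y_i$ missing $g(D_1)$. In $V[G\cap M]$ choose points $z_k\in C\setminus\pi(E)$ converging to $z$. Their fibers $H_k$ converge to $Y_i$, and we may assume $H_k\subseteq b$.

We claim that $A_i$ separates each point of $H_k$ from each point of $g(X)$. The $g$-image of the core misses $H_k$ and is saturated for $A_i$. If $g(d)\notin b$, use $b$. If $g(d)\in b$, then $d\notin D_1$. By compactness and elementarity, a member of $A^*\cap M[G]$ separates $g(d)$ from $F$, and hence from $H_k$.

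So no values are prescribed on the images of the $H_k$ in the Stone space of $A_i$. By 2.5(2), the sequence of these images is computed without $c_i$. By $(*)_3$, every neighborhood of every side contains some $H_k$. So $F$ meets every side. ∎

**4.7 Proof of Theorem 0.1.** Let $B$ be the clopen algebra of $X$.

Every point of $X$ has character at most $\aleph_1$, so it is determined in some $X_\alpha$ and belongs to $V_\alpha$. A $G_\delta$ point of the core would have appeared as a task and been split. Hence all points are terminal and numbered, and closed $G_\delta$ subsets of the core have no isolated points.

Clearly $|B|\le\kappa$. All $\kappa$ core points of $X_0$ are split, and each clopen set splits only countably many of them. So $|B|=\kappa$.

Let $F\subseteq X$ be closed. Choose $M$ as in 4.6 with $F\in M[G]$, and put $K=\pi(F)$. By 4.6 and $(*)_8$:

- $F'=\pi^{-1}(K')$;
- the rest of $F$ consists of one point over each isolated point of $K$;
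- the traces of $B^M$ are dense in the clopen algebra of $F$.

This proves (3). Also $F'$ is a $G_\delta$ subset of the core, so it has no isolated points. Thus no infinite closed set is scattered. A $1$-cell of $X_0$ gives an atomless factor, by 4.5. This proves (2).

Suppose now that $L_\omega(F)\ne\emptyset$. The derived set of every closed set is $G_\delta$, and

$$F^{[n+2]}=F^{[n+1]}\cap\big(\overline{L_n(F)}\big)'.$$

So each $F^{[n]}$, $n\ge1$, is a closed $G_\delta$ set in $M[G]$. It is therefore saturated for $\pi$ and has no isolated points, and the same holds for $L_\omega(F)$. It follows that the levels of $K$ are the projections of those of $F$. By $(*)_8$, $K$ is full. Applying 4.6 to the closures of the levels of $F$, we see that $F$ is suitable for $M$ at all large stages.

The set $F$ is an intersection of at most $\aleph_1$ clopen sets, since only finitely many of its points lie outside any neighborhood of $F'$. So it is the task at some large $e$ with $S_e=M\cap\kappa$. By 4.5(2), $e$ is a letter, and $e(X)=F$. We have proved:

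*Every closed $F\subseteq X$ with $L_\omega(F)\ne\emptyset$ is homeomorphic to $X$.*

Partition $X$ into clopen sets $O_0,O_1$, both meeting $L_\omega(X)$. Each is homeomorphic to $X$. So an arbitrary closed $F\subseteq X$ has a copy $F_0\subseteq O_0$. As $L_\omega(F_0\cup O_1)\ne\emptyset$,

$$F\sqcup X\cong F_0\cup O_1\cong X .$$

By Stone duality this is (1). ∎
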